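\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title{The Equivariant Fried Conjecture for Flows with Continuous Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivariant Fried conjecture of Hochs and Saratchandran compares the equivariant Ruelle $\zeta$-function of a flow with equivariant analytic torsion. Hochs and Pirie asked whether, for compact groups, it holds whenever the classical Fried conjecture does. We answer this question for arbitrary nondegenerate flows, with no hyperbolicity assumption. For a connected compact group and an irreducible flat bundle there are two cases: either the conjecture holds for every nondegenerate flow, or, up to a character, it is equivalent to the classical conjecture. For finite groups the answer is negative. Both statements follow from an exact formula that localises the conjecture to the fixed point set of a circle. We also prove the conjecture for every nondegenerate flow when the group is a Euclidean motion group and the centraliser is non-compact, and we show that it fails for the geodesic flow of hyperbolic $3$-space at every loxodromic element.
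\end{abstract}

\tableofcontents

\section{Introduction}

Fried's conjecture predicts that a regularised count of the closed orbits of a flow equals the analytic torsion of the underlying manifold. It is usually studied for one class of flows at a time. This paper shows that in the presence of a continuous symmetry, the dependence of the equivariant conjecture on the group element can be determined for all flows at once.

\subsection*{Motivation}

Fried \cite{F86,F87} proved his formula for geodesic flows of odd-dimensional hyperbolic manifolds and for several other families. Later results include the locally symmetric case \cite{Sh} and a large class of Anosov flows in dimension three \cite{DGRS}. The formula is not universally true. It fails even for some metrics of negative curvature \cite{BL}, and Bismut and Shen \cite{BS} have proposed a modified version for Anosov flows.

Suppose now that a group $G$ acts on the manifold $M$ and commutes with the flow $\varphi$. For $g\in G$, Hochs and Saratchandran \cite{HS1,HS2} defined a torsion invariant $T_g$, and a $\zeta$-function $R^g$ that counts the flow curves with $\gamma(l)=g\gamma(0)$. They asked under what conditions
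\begin{equation}\label{eq:fried}
R^g(0)=T_g^2,
\end{equation}
and verified this for the line, the circle and some Euclidean examples. Hochs and Pirie \cite{HP} obtained the first result for a class of flows, the suspensions of equivariant isometries. They singled out the following open problem.
\begin{quote}
If $G$ is compact and the classical Fried conjecture holds, does \eqref{eq:fried} hold for $g\neq e$?
\end{quote}
Continuity does not help here. Both sides of \eqref{eq:fried} are discontinuous in $g$, already when the circle acts on itself.

\subsection*{Results}

Our main result, Theorem \ref{thm:main}, concerns a compact group $G$ and a circle $\T\subseteq G$ commuting with $g$. For every $g$-nondegenerate flow, it states that
\[
\big(\log R^g_M-\log R^g_{M^\T}\big)(0)
=2\log T_g(M)-2\log T_g(M^\T)+2\sum_\gamma m_g(\gamma)\log|c_\gamma| .
\]
The sum is over the finitely many $g$-invariant flow lines that are orbits of $\T$. The number $c_\gamma$ is the speed of the flow along $\gamma$, and $m_g(\gamma)$ is an explicit multiplicity. The difference on the left always continues to $0$, even if the two $\zeta$-functions do not. There are three consequences.
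\begin{enumerate}
\item[(I)] If the holonomy of the flat bundle around the orbits of $\T$ does not have the eigenvalue $1$, then \eqref{eq:fried} holds for every $g$-nondegenerate flow (Corollary \ref{cor:true}).
\item[(II)] If the identity component of $G$ acts on the flat bundle by parallel transport, then the truth of \eqref{eq:fried} depends only on the connected component of $g$ (Theorem \ref{thm:rigid}).
\item[(III)] For connected $G$ and irreducible bundles, these two cases are exhaustive up to a character, so the problem above has a positive answer (Corollary \ref{cor:connected}). For $G=\Z/2\Z$ the answer is negative (Example \ref{ex:finite}).
\end{enumerate}
For the non-compact groups $\R^d\rtimes K$, with $K$ compact, we prove \eqref{eq:fried} for every $g$-nondegenerate flow whenever $g$ has non-compact centraliser (Theorem \ref{thm:euclid}). Convergence of the torsion is part of the conclusion. Two counterexamples mark the limits of this result. We do not prove the conjecture on $M^\T$ itself, which includes the classical problem, and we obtain no general criterion for other non-compact groups.

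Several ideas in the proofs have earlier sources. Counting closed orbits by the Euler characteristic of an orbit space goes back to Seifert \cite{Se} and Fuller \cite{Fu}, and Fried \cite{F87} related such counts to torsion. Bunke \cite{Bu} expressed equivariant torsion in terms of the orbits in an equivariant cell decomposition; see also Bismut and Goette \cite{BG}. Proposition \ref{prop:torsion} is a formula of this kind, normalised so that no cohomological term remains. Corrections involving the periods of closed orbits are familiar for Morse--Smale flows \cite{SY}. In the non-compact case we use Harish-Chandra's descent of orbital integrals, which also underlies the computations for hyperbolic space in \cite{F86,Lo}.

\subsection*{Outline of this paper}

Section \ref{sec:prelim} contains the definitions and the statements. Section \ref{sec:PH} counts the flow lines that are group orbits. Sections \ref{sec:torsion} and \ref{sec:ruelle} localise the torsion and the $\zeta$-function. The results for compact groups are proved in Section \ref{sec:compact}, and those for non-compact groups in Section \ref{sec:noncompact}. Appendix \ref{app} proves Fried's classical formula for a class of degenerate flows.

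\section{Preliminaries and Results}\label{sec:prelim}

Throughout, $M$ is an oriented Riemannian manifold of odd dimension. A unimodular Lie group $G$ acts on $M$ properly, cocompactly and isometrically, and preserves the orientation. The Hermitian $G$-vector bundle $E\to M$ has an invariant, unitary, flat connection $\nabla$. We fix $g\in G$ with unimodular centraliser $Z$.

An integral over $Z\backslash M$ means the integral of a $Z$-invariant function against a cutoff function for $Z$. Rescaling the Haar measure of $Z$ multiplies $\log T_g$ and $\log R^g$ below by the same constant. Compact groups have mass one. We write $\Str$ for the alternating sum of traces over the degrees of a graded space.

\subsection{Equivariant Analytic Torsion}

If $Q$ is an equivariant operator with smooth kernel $\kappa$, its \textbf{$g$-trace} is
\[
\Tr_g(Q)=\int_{Z\backslash M}\tr\big(g\,\kappa(g^{-1}m,m)\big)\,dm .
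\]
By Fubini's theorem this agrees with the definition in \cite{HS1,HP}. For compact $G$ it equals $\Tr(gQ)$.

Let $\Delta$ be the Hodge Laplacian on $E$-valued forms, $\Pi$ the projection onto its $L^2$-kernel, and $F$ the number operator. Put $\mathcal T_g(t)=\Tr_g\big((-1)^FF(e^{-t\Delta}-\Pi)\big)$. The \textbf{equivariant analytic torsion} $T_g=T_g(M)=T_g(M,E)$ is given by
\begin{equation}\label{eq:deftorsion}
-2\log T_g=\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^1t^{z-1}\mathcal T_g(t)\,dt+\int_1^\infty\mathcal T_g(t)\,\frac{dt}t .
\end{equation}
In every case we consider, $\mathcal T_g(t)=O(t^{-1/2})$ as $t\to\infty$. So $T_g$ is the limit as $\sigma\to0^+$ of the function $T_g(\nabla,\sigma)$ in \cite{HS1,HP}.

\subsection{Ruelle Dynamical $\zeta$-Function}

Let $\varphi$ be the flow of a nowhere vanishing $G$-invariant vector field $X$. For $l\in\R\setminus\{0\}$, a flow curve $\gamma$ is \textbf{$(g,l)$-periodic} if $\gamma(l)=g\gamma(0)$. The derivative of $g^{-1}\varphi_l$ then induces an endomorphism $P$ of $T_{\gamma(0)}M/\R X$. The flow is \textbf{$g$-nondegenerate} if $1-P$ is invertible for all $\gamma$ and $l$.

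Let $\rho$ be parallel transport along $\gamma$ from $\gamma(0)$ to $\gamma(-l)$, followed by $g$. For a $g$-nondegenerate flow, the \textbf{equivariant Ruelle $\zeta$-function} $R^g=R^g_M$ of \cite{HS2} is given by
\begin{equation}\label{eq:defruelle}
\log R^g(\sigma)=\sum_{l\ne0}\frac{e^{-\sigma|l|}}{|l|}\int_{Z\backslash M^{g^{-1}\varphi_l}}\sgn\det(1-P)\,\tr\rho .
\end{equation}
The fixed point set $M^{g^{-1}\varphi_l}$ is a discrete union of flow lines, and it is measured by flow time. For compact $G$, the integral is thus a sum over $(g,l)$-periodic flow lines, weighted by their primitive periods.

\subsection{The Fried Conjecture}

Suppose that $\Pi=0$. We say that \textbf{the equivariant Fried conjecture holds at $g$} if \eqref{eq:defruelle} converges for large $\re\sigma$, the function $R^g$ continues meromorphically along the positive real axis to a neighbourhood of $0$, and $R^g(0)=T_g^2$. For compact $G$ and $g=e$, this is the classical conjecture \cite{HS2,HP}.

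We call a Dirichlet series \textbf{regular} if it converges absolutely for $\re\sigma>0$ and extends holomorphically to a neighbourhood of $0$. Differences of Dirichlet series are formed term by term, so a difference can be regular even if neither series converges.

\subsection{Results}

Let $G$ be compact, and let $\T\subseteq Z$ be a circle subgroup. We write $Y$ for its generator of primitive period $1$, and also for the induced vector field on $M$.

\begin{definition}
Let $\mathcal R_g$ be the set of one-dimensional $\T$-orbits that are flow lines of $\varphi$ and are preserved by $g$. For $\gamma\in\mathcal R_g$, define $c_\gamma\neq0$ by $X=c_\gamma Y$ on $\gamma$. The numbers $l$ with $\gamma(l)=g\gamma(0)$ form an arithmetic progression. Let $m_g(\gamma)$ be the mean value of $\sgn\det(1-P)\tr\rho$ along this progression.
\end{definition}

The mean value exists by Proposition \ref{prop:ruelle}.

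\begin{theorem}[Localisation]\label{thm:main}
Suppose that $G$ is compact, $H^\bullet(M,E)=0$, and $\varphi$ is $g$-nondegenerate. Then $H^\bullet(M^\T,E)=0$, the flow on $M^\T$ is $g$-nondegenerate, and $\mathcal R_g$ is finite. The series $\log R^g_M-\log R^g_{M^\T}$ is regular, and its value at $0$ is
\begin{equation}\label{eq:main}
2\log T_g(M)-2\log T_g(M^\T)+2\sum_{\gamma\in\mathcal R_g}m_g(\gamma)\log|c_\gamma| .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:true}
Let $G$ be compact and let $\varphi$ be $g$-nondegenerate.
\begin{enumerate}
\item[(I)] Suppose that the holonomy of $E$ around the loops $\exp(sY)m$, $0\le s\le1$, does not have the eigenvalue $1$. Then $E$ is acyclic, and the equivariant Fried conjecture holds at $g$.
\item[(II)] Suppose that $E$ is acyclic and $M^\T=\emptyset$. Then the conjecture holds at $g$ after a time change of $\varphi$ that commutes with $g$ and $\T$.
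\end{enumerate}
\end{corollary}

We call the action on $E$ \textbf{horizontal} if every one-parameter subgroup of $G$ acts by parallel transport along its orbits.

\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose that $G$ is compact, $E$ is acyclic, and the action on $E$ is horizontal. Let $g$ and $g'$ lie in the same connected component of $G$, and let $\varphi$ be $g$- and $g'$-nondegenerate. Then $\log R^g-\log R^{g'}$ is regular, and its value at $0$ is $2\log T_g-2\log T_{g'}$. In particular, the equivariant Fried conjecture holds at $g$ if and only if it holds at $g'$.
\end{theorem}

Twisting the action on $E$ by a character $\chi$ of $G$ only multiplies $\log R^g$ and $\log T_g$ by $\chi(g)$. So the next result describes all irreducible bundles.

\begin{corollary}\label{cor:connected}
Suppose that $G$ is compact and connected, $M$ is connected, and $(E,\nabla)$ is irreducible and acyclic. Then one of the following holds.
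\begin{enumerate}
\item[(I)] The holonomy of $E$ is non-trivial on the image of $\pi_1(G)\to\pi_1(M)$. In this case the equivariant Fried conjecture holds for every $g\in G$ and every $g$-nondegenerate flow.
\item[(II)] After a twist by a character, the action on $E$ is horizontal. For this action, and every flow that is $e$- and $g$-nondegenerate, the conjecture at $g$ is equivalent to the classical Fried conjecture.
\end{enumerate}
\end{corollary}

The assumption on connected components cannot be dropped.

\begin{example}\label{ex:finite}
Let $M=\R/\Z\times(\R/2\pi\Z)^2$, with the involution $g(\theta,x,y)=(\theta,-x,-y)$ and the vector field
\[
X=(2+\cos x)\,\partial_\theta-\sin x\,\partial_x-\sin y\,\partial_y .
\]
Let $E$ be the flat line bundle whose sections are the functions that change sign under $x\mapsto x+2\pi$. Then $R^e(0)=T_e^2$, but $R^g(0)=81\,T_g^2$.
\end{example}

We now turn to non-compact groups.

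\begin{theorem}\label{thm:euclid}
Let $G=\R^d\rtimes K$, where $K$ is a compact Lie group acting orthogonally on $\R^d$. Suppose that $g$ has non-compact centraliser. Then $T_g$ converges, and the equivariant Fried conjecture holds at $g$ for every $M$, every $E$ and every $g$-nondegenerate flow.
\end{theorem}

The hypothesis holds for every $g$ that lies in no compact subgroup. It holds for all $g$ if $d$ is odd and $K$ is connected. The next two examples show that the theorem extends neither to compact centralisers nor to semisimple groups.

\begin{example}\label{ex:plane}
Let $G=\R^2\rtimes\mathrm{SO}(2)$ act on the unit tangent bundle $M=\R^2\times\R/\Z$ of the plane. Let $E$ be the trivial line bundle with $\nabla=d+\pi i\,d\theta$. The conjecture fails for the geodesic flow at every sufficiently small non-trivial rotation.
\end{example}

\begin{example}\label{ex:H3}
Let $G=\mathrm{SO}_0(3,1)$ act on the unit tangent bundle of $\mathbb H^3$, with the geodesic flow and $E=\C$. Then $\Pi=0$. If $g$ is loxodromic, with translation length $l$ and rotation angle $\theta$, then for a suitable Haar measure on $Z$,
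\[
\log R^g(0)=\frac2l,\qquad 2\log T_g=\frac2l\cdot\frac{e^{-l}-\cos\theta}{\cosh l-\cos\theta}.
\]
These numbers are never equal.
\end{example}

\section{Tangent Orbits and Euler Characteristics}\label{sec:PH}

Until the end of Section \ref{sec:compact}, the group $G$ is compact. Let $A$ be the closed abelian subgroup generated by $g$ and $\T$.

\subsection{Signs and Series}

\begin{lemma}\label{lem:sign}
Let $h$ be an orthogonal map of a Euclidean space $N$, with $\dim N^h$ even. Let $B$ be an endomorphism commuting with $h$, and let $l\ne0$. If $1-he^{lB}$ is invertible, then so is $B|_{N^h}$, and
\[
\sgn\det(1-he^{lB})=\sgn\det(B|_{N^h}).
\]
\end{lemma}

\begin{proof}
The determinant on the left is the product of the numbers $1-\omega e^{l\beta}$ over the joint eigenvalues $(\omega,\beta)$ of $(h,B)$. Non-real pairs occur together with their conjugates, and contribute a positive factor. So do real pairs with $\omega=-1$. A real pair with $\omega=1$ contributes the sign of $-l\beta$. The total sign is that of $\det(-lB|_{N^h})$, and $\dim N^h$ is even.
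\end{proof}

\begin{lemma}\label{lem:series}
Let $p>0$, and let $b$ be a function on $s_0+p\Z$ such that $k\mapsto b(s_0+kp)$ is a finite linear combination of sequences $\omega^k$ with $|\omega|=1$. Let $m$ be its mean value, and put
\[
\Phi(\sigma)=\sum_{s\in s_0+p\Z,\ s\ne0}\frac{p\,b(s)}{|s|}\,e^{-\sigma|s|},\qquad \re\sigma>0 .
\]
Then $\Phi(\sigma)+2m\log\sigma$ extends holomorphically to a neighbourhood of $0$.
\end{lemma}

\begin{proof}
The derivative $\Phi'$ is a finite sum of geometric series, so it is meromorphic near $0$. Only the terms with $\omega=1$ give a pole at $0$. This pole is simple, and the ranges $s>0$ and $s<0$ each contribute $-m$ to its residue.
\end{proof}

\subsection{A Poincar\'e--Hopf Formula}

For $s\in\R$, put $h_s=g^{-1}\exp(sY)$. This element preserves the orientation, so every component of $M^{h_s}$ has odd dimension. The action of $A$ has finitely many stabilisers, and those of points outside $M^\T$ meet $\T$ in finite groups. Hence $M^{h_s}\subseteq M^\T$ for all but finitely many $s$ modulo $1$.

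For $m\in M^{h_s}$, let $w_s(m)$ be the trace of parallel transport along the flow of $Y$ for time $-s$, followed by $g$. This composition preserves $\nabla$, so $w_s$ is locally constant on $M^{h_s}$. For a one-dimensional $\T$-orbit $\gamma$, let $s_\gamma$ be its primitive period under $Y$. It is the reciprocal of the order of its stabiliser in $\T$.

Let $X'$ be an $A$-invariant vector field. A \textbf{tangent orbit} of $X'$ is a one-dimensional $\T$-orbit $\gamma$ on which $X'=cY$ for some $c\in\R$. The derivative of $X'-cY$ at $m\in\gamma$ induces an endomorphism $B_\gamma$ of $N_\gamma=T_mM/\R Y$. If $\gamma\subseteq M^{h_s}$, we put
\[
\ind_s(X',\gamma)=\sgn\det\big(B_\gamma|_{N_\gamma^{h_s}}\big).
\]

By \cite{Wa}, there is an $A$-invariant function $f\ge0$ with the following properties. It vanishes exactly on $M^\T$, and equals the squared distance to $M^\T$ nearby. Its other critical points form finitely many nondegenerate $A$-orbits $O_1,\dots,O_n$, with increasing critical values. Let $N_i^-\to O_i$ be the negative bundle of the Hessian, $j_i$ its rank, and $o_i$ its orientation line bundle. Choose sublevel sets
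\[
M_0\subset M_1\subset\dots\subset M_n=M
\]
such that $M_0$ is a small tubular neighbourhood of $M^\T$, and $O_i$ is the only critical orbit in $M_i\setminus M_{i-1}$.

\begin{proposition}\label{prop:PH}
Fix $s\in\R$. Suppose that $\ind_s(X,\gamma)\neq0$ for all tangent orbits $\gamma\subseteq M^{h_s}$ of the nowhere vanishing field $X$. Then there are finitely many such orbits, and
\begin{equation}\label{eq:PH}
\sum_\gamma s_\gamma\ind_s(X,\gamma)\,w_s(\gamma)
=\sum_{\dim O_i=1}(-1)^{j_i}\sum_{\gamma\subseteq O_i\cap M^{h_s}}s_\gamma\det(h_s|_{N_i^-})\,w_s(\gamma).
\end{equation}
The last sum is over $\T$-orbits.
\end{proposition}

\begin{proof}
Let $\pi\colon M_0\to M^\T$ be the projection. The field $X$ is tangent to $M^\T$ and has no zeros. After shrinking $M_0$, we therefore have $d\pi(X)\ne0$ on $M_0$. Since $d\pi(Y)=0$, no tangent orbit of $X$ meets $M_0$.

The circle acts locally freely on the compact manifold with boundary $W=M^{h_s}\setminus\operatorname{int}M_0$. An $A$-invariant field $X'$ induces a vector field on the orbifold $W/\T$. Its zeros are the tangent orbits, and its linearisation at $\gamma$ is $B_\gamma|_{N_\gamma^{h_s}}$. So the zeros induced by $X$ are nondegenerate, and finite in number. On each component of $W$, the sum $\sum s_\gamma\ind_s(X',\gamma)$ counts the zeros with the reciprocal orders of their stabilisers as weights. This count is invariant under homotopies that have no zeros on the boundary \cite{Sa}.

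Choose $Y'\in\operatorname{Lie}(A)$ that is not parallel to $Y$ on any $O_i$ of dimension at least two, and put $X'=\operatorname{grad}f+\varepsilon Y'$. Deform $X$ linearly to $\operatorname{grad}f$, and then linearly to $X'$. No field in this homotopy is parallel to $Y$ at a point of $\partial W$. Before the end of the first stage, this is because $d\pi(\operatorname{grad}f)=0$ and $d\pi(X)\ne0$. From then on, it is because $\operatorname{grad}f$ is non-zero and orthogonal to the $A$-orbits. So we may replace $X$ by $X'$ on the left of \eqref{eq:PH}.

The tangent orbits of $X'$ are the circles in the one-dimensional $O_i$. For small $\varepsilon\ne0$, such a circle in $M^{h_s}$ has index
\[
(-1)^{\dim(N_i^-)^{h_s}}=(-1)^{j_i}\det(h_s|_{N_i^-}).\qedhere
\]
\end{proof}

\section{A Localisation Formula for Torsion}\label{sec:torsion}

In this section we assume that $H^\bullet(M,E)=0$. The orbits $O_i$ need not be acyclic. A cell-by-cell computation of the torsion therefore produces terms from long exact sequences. We remove these terms by using $Y$ to normalise the determinant lines of cohomology.

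\subsection{Invariant Forms}

Let $\mathcal L=\nabla\iota_Y+\iota_Y\nabla$. It differs from the generator of the $\T$-action on forms by a skew-Hermitian, invariant endomorphism of $E$. This endomorphism is parallel, because both operators commute with $\nabla$. Decomposing into its eigenbundles and into Fourier modes, we split the de Rham complex as the sum of
\[
I=\ker\mathcal L
\]
and a subcomplex on which $\mathcal L$ is invertible. The latter is contracted by $\iota_Y\mathcal L^{-1}$, so $I$ computes the cohomology. The same applies on every compact invariant submanifold.

For $i\le i'$, let $I(M_{i'},M_i)$ consist of the forms in $I(M_{i'})$ that vanish on $M_i$. On these pairs, and on the orbits $O_i$, there is an invariant $1$-form $\vartheta$ with $\vartheta(Y)=1$ wherever the forms are supported. Hence $\iota_Y$ is exact there. With $J=I\cap\ker\iota_Y$, we get short exact sequences of complexes
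\begin{equation}\label{eq:gysin}
0\longrightarrow J\longrightarrow I\xrightarrow{\ \iota_Y\ }J[-1]\longrightarrow0 .
\end{equation}
Induction on the degree in the long exact sequence shows that $H^\bullet(J)$ is finite-dimensional, and that it vanishes if $H^\bullet(I)$ does.

\begin{lemma}\label{lem:acyclic}
We have $H^\bullet(M^\T,E)=0$. The complexes $I(M,M_0)$ and $J(M,M_0)$ are acyclic.
\end{lemma}

\begin{proof}
This is the usual localisation argument. The operator $D=\nabla+\iota_Y$ has square zero on $I$. By induction on the top or bottom degree of a form, $D$ is exact on any subcomplex on which $\nabla$ or $\iota_Y$ is exact. This applies to $I(M)$, to $I(M,M_0)$, and to the kernel of the surjection $I(M_0)\to\Omega^\bullet(M^\T,E)$. So $D$ is exact on $I(M_0)$, and hence on $\Omega^\bullet(M^\T,E)$, where it equals $\nabla$. The other two claims follow.
\end{proof}

Let $C\subseteq A$ be a finite subgroup and $\chi$ a character of $C$. On $\chi$-isotypic parts, \eqref{eq:gysin} gives an isomorphism, canonical up to sign,
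\[
\det H^\bullet(I)_\chi\cong\det H^\bullet(J)_\chi\otimes\big(\det H^\bullet(J)_\chi\big)^{-1}\cong\C .
\]
We call the resulting norm on $\det H^\bullet(I)_\chi$ the \textbf{$Y$-norm}. Give each $O_i$ an invariant flat metric with $|Y|=1$, and put $E_i=E|_{O_i}\otimes o_i$.

\begin{lemma}\label{lem:norms}
The $Y$-norms have the following properties.
\begin{enumerate}
\item[(I)] They are compatible with the long exact sequences of the triples $(M_i,M_{i-1},M_0)$.
\item[(II)] For the acyclic pair $(M,M_0)$, the $Y$-norm is the standard norm on $\det0=\C$.
\item[(III)] The Thom isomorphism $H^\bullet(M_i,M_{i-1};E)\cong H^{\bullet-j_i}(O_i,E_i)$ takes the $Y$-norm to the $L^2$-norm.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequences \eqref{eq:gysin} for the three pairs of a triple form a $3\times3$ diagram of complexes with exact rows and columns. The isomorphisms of determinant lines given by its rows and by its columns agree up to sign \cite{KM}. This proves (I). Part (II) holds because $J(M,M_0)$ is acyclic.

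The Thom isomorphism is induced by integration over the descending discs of $O_i$. This commutes with $\nabla$ and $\iota_Y$ up to sign, so it is a morphism of the sequences \eqref{eq:gysin}. It is an isomorphism on $H^\bullet(I)$, and hence on $H^\bullet(J)$ by induction on the degree. So it preserves $Y$-norms.

Finally, $O_i$ is a union of flat tori, so its harmonic forms are the parallel forms. They split orthogonally as $\mathcal H\oplus Y^\flat\wedge\mathcal H$, where $\mathcal H$ consists of those killed by $\iota_Y$. The space $\mathcal H$ represents $H^\bullet(J(O_i))$, and $\iota_Y$ maps the second summand isometrically onto the first. This proves (III).
\end{proof}

\subsection{Reduction to Orbits}

Let $a\in A$ have finite order, and put $C=\langle a\rangle$. Consider a compact $C$-manifold pair, with a norm on each line $\det H^\bullet_\chi$. Choose a smooth equivariant triangulation, and give its $E$-valued cochains the inner product induced by the metric of $E$, with distinct simplices orthogonal. Let $\tau_\chi$ be the logarithm of the torsion of the $\chi$-isotypic cochain complex, with the sign convention of \eqref{eq:deftorsion}. The \textbf{equivariant Reidemeister torsion} is $\tau_a=\sum_\chi\chi(a)\tau_\chi$. We use two known facts.
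\begin{enumerate}
\item[(R1)] The number $\tau_a$ is independent of the triangulation and invariant under equivariant collapses. It is additive in filtrations, provided the norms are compatible with the long exact sequences \cite{Mi,Ro,Lu}.
\item[(R2)] Let $W$ be a closed $C$-manifold with an equivariant unitary flat bundle. Suppose that every component of $W^a$ has Euler characteristic zero. Then $\log T_a(W)=\tau_a(W)$, for the $L^2$-norms on cohomology.
\end{enumerate}
Statement (R2) is the equivariant Cheeger--M\"uller theorem \cite{LR,Lu}, in the general form of Bismut and Zhang \cite{BZ}. For unitary flat bundles, their correction term is a linear combination of the Euler characteristics of the components of $W^a$.

\begin{proposition}\label{prop:torsion}
We have
\begin{equation}\label{eq:cells}
\log T_g(M)=\log T_g(M^\T)+\sum_{i=1}^n(-1)^{j_i}\log T_g(O_i,E_i).
\end{equation}
\end{proposition}

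\begin{proof}
We first prove \eqref{eq:cells} with $g$ replaced by an element $a\in A$ of finite order. The disc bundle $M_0$ collapses onto $M^\T$. So by (R1) and Lemmas \ref{lem:acyclic} and \ref{lem:norms},
\[
\tau_a(M)=\tau_a(M^\T)+\sum_i\tau_a(M_i,M_{i-1}),
\]
where the pairs carry their $Y$-norms.

The manifold $M_i$ is obtained from $M_{i-1}$ by attaching a handle bundle over $O_i$ \cite{Wa}. So the $i$th term is the torsion of the disc bundle of $N_i^-$ relative to its boundary. Filter this pair by the preimages of the skeleta of $O_i$, and normalise the cohomology over each simplex by the Thom isomorphism.

Since $A$ is abelian and transitive on $O_i$, all points of $O_i$ have the same stabiliser in $C$. Its representations on the fibres of $N_i^-$ and $E$ do not depend on the point. Each $C$-orbit of $q$-simplices therefore contributes $(-1)^q$ times one fixed number. These contributions add up to zero, because $O_i/C$ is a union of tori of positive dimension. What remains is the torsion of the first page of the spectral sequence. This page is the cochain complex of $(O_i,E_i)$, shifted by $j_i$. By Lemma \ref{lem:norms}(III),
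\[
\tau_a(M_i,M_{i-1})=(-1)^{j_i}\tau_a(O_i,E_i),
\]
with the $L^2$-norm on the right.

The fixed point sets of $a$ in $M$ and in $M^\T$ have odd dimension. Its fixed point set in $O_i$ is either empty or all of $O_i$. So (R2) applies to each of these manifolds, and gives \eqref{eq:cells} for $a$.

Elements of finite order are dense in $\overline{\langle g\rangle}$. There are only finitely many stabilisers, so all $a\in\overline{\langle g\rangle}$ close to $g$ have the same fixed point set as $g$. The small-time expansion of an equivariant heat trace is obtained by Laplace's method in the directions normal to this set \cite[Chapter 6]{BGV}. There $1-a$ is uniformly invertible, so the expansion is uniform in $a$ and has continuous coefficients. The exponential decay for large time is also uniform. Hence each term of \eqref{eq:cells} is continuous at $g$ as a function on $\overline{\langle g\rangle}$, and the result follows.
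\end{proof}

\subsection{The Torsion of an Orbit}

We will use the identity
\begin{equation}\label{eq:bessel}
\int_0^\infty\frac{e^{-s^2/4t-\sigma^2t}}{\sqrt{4\pi t}}\,\frac{dt}t=\frac{e^{-\sigma|s|}}{|s|}\qquad(s\ne0,\ \sigma\ge0).
\end{equation}
For $s=0$, the integral regularised as in \eqref{eq:deftorsion} equals $-\sigma$.

\begin{proposition}\label{prop:series}
Let $\nu(s)$ be the right hand side of \eqref{eq:PH}. Then the series
\[
\Psi(\sigma)=\sum_{s\neq0}\frac{\nu(s)}{|s|}\,e^{-\sigma|s|}
\]
is regular, and $\Psi(0)=2\log T_g(M)-2\log T_g(M^\T)$.
\end{proposition}

\begin{proof}
Let $d_i=\dim O_i$. In an invariant coframe, the forms on $O_i$ are $C^\infty(O_i,E_i)\otimes\Lambda^\bullet\R^{d_i}$, and $g$ and $\Delta$ act on the first factor only. The sum $\sum_q(-1)^qq\binom{d_i}q$ vanishes for $d_i\geq2$. So $\log T_g(O_i,E_i)=0$ in that case.

Suppose that $d_i=1$. Let $\nu_i(s)$ be the inner sum on the right of \eqref{eq:PH}, and put $m_i=\tr(g|_{H^0(O_i,E_i)})$. The trace defined like $w_s$, but for the bundle $E_i$, is $\det(h_s|_{N_i^-})w_s$. So the method of images gives, on $O_i$,
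\[
\mathcal T_g(t)=m_i-\sum_s\nu_i(s)\frac{e^{-s^2/4t}}{\sqrt{4\pi t}} .
\]
Multiply by $e^{-\sigma^2t}$, insert the result in \eqref{eq:deftorsion}, and use \eqref{eq:bessel}. Since $\mathcal T_g$ decays exponentially, we obtain
\[
2\log T_g(O_i,E_i)=\lim_{\sigma\to0^+}\Big(\sum_{s\ne0}\frac{\nu_i(s)}{|s|}e^{-\sigma|s|}+2m_i\log\sigma\Big).
\]
By Lemma \ref{lem:series} and the finiteness of the limit, the expression in brackets is holomorphic at $0$.

In view of Proposition \ref{prop:torsion}, it remains to show that $\sum_{d_i=1}(-1)^{j_i}m_i=0$. By the proof of Lemma \ref{lem:norms}, the cohomology of $J(M_i,M_{i-1})$ is $H^0(O_i,E_i)\otimes\Lambda^\bullet\R^{d_i-1}$, shifted by $j_i$. The supertrace of $g$ on it is $(-1)^{j_i}m_i$ if $d_i=1$, and zero otherwise. These supertraces add up to the supertrace of $g$ on $H^\bullet(J(M,M_0))$, which is zero by Lemma \ref{lem:acyclic}.
\end{proof}

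\section{The Ruelle $\zeta$-Function of a Symmetric Flow}\label{sec:ruelle}

Suppose that $\varphi$ is $g$-nondegenerate. The following observation is the reason why no hyperbolicity is needed.

\begin{lemma}\label{lem:tangent}
Along a $(g,l)$-periodic flow line, the vector field induced by any element of $\operatorname{Lie}(Z)$ is a multiple of $X$.
\end{lemma}

\begin{proof}
The map $g^{-1}\varphi_l$ preserves such a field. Its value at a fixed point is therefore fixed by the derivative, and $1-P$ is invertible.
\end{proof}

For $\gamma\in\mathcal R_g$, the numbers $s$ with $\gamma\subseteq M^{h_s}$ form a coset of $s_\gamma\Z$. Put
\[
\Phi_\gamma(\sigma)=\sum_{s\ne0,\ \gamma\subseteq M^{h_s}}\frac{s_\gamma\ind_s(X,\gamma)\,w_s(\gamma)}{|s|}\,e^{-\sigma|s|}.
\]

\begin{proposition}\label{prop:ruelle}
The flow on $M^\T$ is $g$-nondegenerate, the set $\mathcal R_g$ is finite, and
\begin{equation}\label{eq:ruelle}
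\log R^g_M(\sigma)-\log R^g_{M^\T}(\sigma)=\sum_{\gamma\in\mathcal R_g}\Phi_\gamma\big(\sigma/|c_\gamma|\big),
\qquad\sum_{\gamma\in\mathcal R_g}\Phi_\gamma=\Psi .
\end{equation}
The mean values $m_g(\gamma)$ exist, and $\Phi_\gamma(\sigma)+2m_g(\gamma)\log\sigma$ is holomorphic at $0$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a $(g,l)$-periodic flow line. Suppose first that $\gamma\subseteq M^\T$. Then $P$ commutes with $\T$. So it preserves the normal space of $M^\T$, and is linear for the complex structure that $\T$ defines there. The normal factor of $\det(1-P)$ is therefore positive, and $\gamma$ contributes the same term to $\log R^g_M$ and to $\log R^g_{M^\T}$.

Otherwise $\gamma\in\mathcal R_g$, by Lemma \ref{lem:tangent}. An element $\gamma\in\mathcal R_g$ is $(g,l)$-periodic exactly when $\gamma\subseteq M^{h_s}$ for $s=c_\gamma l$. Its primitive period is $s_\gamma/|c_\gamma|$, and $\tr\rho=w_s(\gamma)$. Since $X$ and $Y$ commute, $g^{-1}\varphi_l$ is the composition of $h_s$ with the time-$l$ flow of $X-c_\gamma Y$. Thus $P=h_se^{lB_\gamma}$. The space $N_\gamma^{h_s}$ has even dimension, so Lemma \ref{lem:sign} gives
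\[
\sgn\det(1-P)=\ind_s(X,\gamma)\ne0 .
\]
This proves the first identity in \eqref{eq:ruelle}.

Every tangent orbit of $X$ in $M^{h_s}$ belongs to $\mathcal R_g$. As $h_{s+1}=h_s$, the hypothesis of Proposition \ref{prop:PH} holds for all $s$, including $s=0$. Only finitely many $s$ modulo $1$ occur. So $\mathcal R_g$ is finite, and the second identity follows from \eqref{eq:PH}.

Finally, $\ind_s(X,\gamma)$ is periodic in $s$, and $w_{s_0+ks_\gamma}(\gamma)=\tr(U_0U^k)$ for unitary matrices $U_0$ and $U$. So Lemma \ref{lem:series} applies to $\Phi_\gamma$.
\end{proof}

\section{The Equivariant Fried Conjecture for Compact Groups}\label{sec:compact}

\subsection{Localisation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertions are contained in Lemma \ref{lem:acyclic} and Proposition \ref{prop:ruelle}. Write $\Phi_\gamma(\sigma)=\Theta_\gamma(\sigma)-2m_g(\gamma)\log\sigma$, with $\Theta_\gamma$ holomorphic at $0$. The sum $\sum_\gamma\Phi_\gamma=\Psi$ is regular, so $\sum_\gamma m_g(\gamma)=0$ and $\sum_\gamma\Theta_\gamma(0)=\Psi(0)$. It follows that
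\[
\sum_\gamma\Phi_\gamma\big(\sigma/|c_\gamma|\big)=\sum_\gamma\Theta_\gamma\big(\sigma/|c_\gamma|\big)+2\sum_\gamma m_g(\gamma)\log|c_\gamma| .
\]
This is holomorphic at $0$, where its value is \eqref{eq:main} by Proposition \ref{prop:series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:true}]
In case (I), let $H$ be the holonomy automorphism. A form in $\ker\mathcal L$ is fixed by $H$. So $I=0$, and $E$ is acyclic. Also $M^\T=\emptyset$, since $H=1$ there. Replacing $s$ by $s+1$ leaves $\ind_s$ unchanged and composes $\rho$ with $H^{-1}$. The powers of $H$ have mean zero, so every $m_g(\gamma)$ vanishes. Now apply Theorem \ref{thm:main}.

In case (II), multiply $X$ by a positive $A$-invariant function that equals $1/|c_\gamma|$ on each $\gamma\in\mathcal R_g$. This changes neither the $g$-periodic flow lines nor the maps $P$. The new flow has $|c_\gamma|=1$ for all $\gamma$, and we apply Theorem \ref{thm:main} to the group $A$.
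\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $S$ be a maximal torus of $Z$. Every element of the component of $g$ is conjugate to an element of $gS$ \cite{dS}. Both $R^{g'}$ and $T_{g'}$ are invariant under conjugation, so we may assume that $g'=g\exp\xi$ with $\xi\in\operatorname{Lie}(S)$. Choose a circle $\T\subseteq S$ with $M^\T=M^S$; if $S$ is trivial, there is nothing to prove. We compare Theorem \ref{thm:main} for $g$ and for $g'$.

The action is horizontal, so $S$ acts trivially on $E|_{M^S}$. The $\zeta$-function and the torsion of $M^\T$ are therefore the same for $g$ and $g'$. By Lemma \ref{lem:tangent}, the elements of $\mathcal R_g$ and $\mathcal R_{g'}$ are $S$-invariant, so these two sets coincide. It remains to show that $m_g(\gamma)=m_{g'}(\gamma)$.

Write $\xi=s_1Y+\eta$, where $\eta$ vanishes on $\gamma$, and use primes for the objects attached to $g'$. Then
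\[
h'_{s+s_1}=h_s\exp(-\eta).
\]
Over $\gamma$, the element $\exp\xi$ acts on $E$ by parallel transport for time $s_1$. So $w'_{s+s_1}(\gamma)=w_s(\gamma)$.

Split $N_\gamma$ as the sum of the kernel and the image of $\eta$. On the kernel, $h'_{s+s_1}$ and $h_s$ agree. On the image, $\eta$ defines a complex structure that commutes with both of them and with $B_\gamma$. So the image contributes a positive factor to both indices, and $\ind'_{s+s_1}(X,\gamma)=\ind_s(X,\gamma)$. Taking mean values completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
Parallel transport along the orbits of a path in $G$ that starts at $e$ defines an automorphism of $(E,\nabla)$. It depends only on the homotopy class of the path. For a loop it is a scalar, by Schur's lemma.

Suppose that this scalar is not always $1$. Let $S$ be a maximal torus containing $g$. The map $\pi_1(S)\to\pi_1(G)$ is surjective, so some circle subgroup of $S$ has non-trivial holonomy. Corollary \ref{cor:true}(I) gives case (I).

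Otherwise, parallel transport defines a horizontal action of $G$ on $E$. By Schur's lemma it differs from the given action by a character. Theorem \ref{thm:rigid} gives case (II).
\end{proof}

\begin{proof}[Proof of Example \ref{ex:finite}]
The bundle $E$ is acyclic. Let $\T$ act by translation in $\theta$, so that $M^\T=\emptyset$. The $g$-invariant function $\cos x+\cos y$ increases strictly along the flow, except on the four circles with $x,y\in\{0,\pi\}$. These are thus the only $e$- or $g$-periodic flow lines, and they are hyperbolic. Their speed is $3$ if $x=0$, and $1$ if $x=\pi$.

For the identity, $m_e(\gamma)=\cos x\cos y$, so the sum in \eqref{eq:main} vanishes. For $g$ we have $N_\gamma^{h_s}=0$, and $g$ acts on the fibre of $E$ by $\cos x$. So $m_g(\gamma)=\cos x$, and the last term of \eqref{eq:main} is $4\log3$.
\end{proof}

\section{Non-compact Groups}\label{sec:noncompact}

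\subsection{Equivariant Torsion}

The following setting covers both Euclidean and hyperbolic space. Let $U$ and $V$ be Euclidean spaces, and $r=\dim V$. Let $w\mapsto a_w$ be a linear map from $V$ to commuting symmetric endomorphisms of $U$, which we extend to derivations of $\Lambda^\bullet U$. Put $\varrho(w)=\frac12\tr(a_w|_U)$. Let $\mathcal B=U\rtimes V$, with $w$ acting on $U$ by $e^{a_w}$.

Let $k$ act on $\mathcal B$ by an automorphism that is orthogonal on $U$ and trivial on $V$. Let it also act isometrically on a closed manifold $N$, and on a unitary flat bundle $E\to N$. We take $M=\mathcal B\times N$, with the pullback of $E$ and any metric invariant under $\mathcal B$ and $k$. As before, $\dim M$ is odd and $k$ preserves the orientation. Let $g=vk$ with $v\in V$, and assume that
\[
\delta=\big|\det(1-k^{-1}e^{-a_v})|_U\big|\neq0 .
\]
We assume that $\Pi=0$, and compute $g$-traces by integration over $V\backslash M$. Let $L=\Str(k|_{H^\bullet(N,E)})$ be the Lefschetz number of $k$.

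\begin{proposition}\label{prop:descent}
Suppose that $r\geq1$, and that $v\ne0$ or $a=0$. Then $\mathcal T_g(t)=O(t^{-r/2})$ as $t\to\infty$. If $r\ge2$ or $v=0$, then $\log T_g=0$. Otherwise,
\begin{equation}\label{eq:value}
2\log T_g=\frac{L\,e^{-\varrho(v)}}{\delta\,|v|}\,\Str\Big(k\,e^{-|\varrho(v)-a_v|}\Big|_{\Lambda^\bullet U}\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $\xi\in V^*$, view $e^{\varrho+i\xi}$ as a function on $\mathcal B$ through the projection to $V$. Its products with $\mathcal B$-invariant forms on $M$ make up an elliptic complex
\[
\big(\Omega^\bullet(N,E)\otimes\Lambda^\bullet(U\oplus V)^*,\ d_\xi\big)
\]
on $N$. The left-invariant field of $w\in V$ has divergence $-2\varrho(w)$. The shift by $\varrho$ therefore ensures that $\nabla^*$ restricts to the adjoint of $d_\xi$. So $\Delta$ restricts to the Hodge Laplacian $\Delta_\xi$ of this complex.

In an invariant frame, the heat kernel on $M$ has the form $\kappa_t(b'^{-1}b;p,p')$, for $b,b'\in\mathcal B$ and $p,p'\in N$. It satisfies Gaussian bounds, together with its derivatives, and these justify the integrations below. The kernel of $e^{-t\Delta_\xi}$ is
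\[
\int_V\int_U\kappa_t(uw^{-1};p,p')\,e^{(\varrho+i\xi)(w)}\,du\,dw .
\]
The set $U\times N$ is a fundamental domain for $V$. At its point $(u,p)$, the integrand of the $g$-trace involves $\kappa_t(u'v^{-1};k^{-1}p,p)$, where $u'=(k^{-1}e^{-a_v}-1)u$. We change variables to $u'$ and apply Fourier inversion on $V$. For every invariant bundle endomorphism $Q$, this gives
\begin{equation}\label{eq:descent}
\Tr_g(Qe^{-t\Delta})=\frac{e^{-\varrho(v)}}{\delta}\int_{V^*}e^{-i\xi(v)}\Tr\big(kQe^{-t\Delta_\xi}\big)\frac{d\xi}{(2\pi)^r}.
\end{equation}
This formula is also valid for $r=0$.

By Cartan's formula,
\[
d_\xi\iota_w+\iota_wd_\xi=\varrho(w)+i\xi(w)-a_w .
\]
Take $w$ to be the unit vector dual to $\xi\ne0$. Since $a_w$ is diagonalisable over $\R$, the right hand side has an inverse of norm $O(|\xi|^{-1})$. So $d_\xi$ has a contraction of norm $O(|\xi|^{-1})$, which implies that $\Delta_\xi\ge c|\xi|^2$ for some $c>0$. The traces $\Tr e^{-\Delta_\xi}$ are bounded in $\xi$, by the formula for the kernel. Hence \eqref{eq:descent} is $O(t^{-r/2})$ as $t\to\infty$, uniformly along any compact path of invariant metrics.

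We now show that $T_g$ does not depend on the metric. Apply the variation formula of Ray and Singer \cite{RS} to each $\Delta_\xi$. By \eqref{eq:descent}, the derivative of $\mathcal T_g(t)$ along a path of metrics is $\pm t\beta'(t)$, where
\[
\beta(t)=\Tr_g\big((-1)^F{*}^{-1}\dot{*}\,e^{-t\Delta}\big).
\]
So the derivative of $2\log T_g$ is, up to sign, the difference between $\beta(\infty)=0$ and the constant term of $\beta$ at $t=0$. If $v\ne0$, then $g$ moves all points by at least a fixed positive distance, and $\beta(t)=O(t^\infty)$ as $t\to0$. If $v=0$, then $M^g$ has odd dimension, so the expansion of $\beta$ contains only half-odd-integer powers of $t$ \cite[Chapter 6]{BGV}. In both cases the constant term vanishes.

We may therefore use a product metric. For an orthonormal basis $e_1,\dots,e_r$ of $V$, we then have
\[
\Delta_\xi=\Delta_N+|\xi|^2+\sum_j\big(\varrho(e_j)-a_{e_j}\big)^2 .
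\]
This operator and $k$ act trivially on the factor $\Lambda^\bullet V^*$. So $\mathcal T_g=0$ if $r\geq2$. For $r=1$, the McKean--Singer formula on $N$ gives
\[
\mathcal T_g(t)=-\frac{Le^{-\varrho(v)}}\delta\,\frac{e^{-|v|^2/4t}}{\sqrt{4\pi t}}\,\Str\Big(k\,e^{-t(\varrho(e_1)-a_{e_1})^2}\Big|_{\Lambda^\bullet U}\Big).
\]
The result now follows from \eqref{eq:bessel}.
\end{proof}

\subsection{Euclidean Motion Groups}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
After conjugating by a translation, we have $g=(v,k)$ with $v$ in $V=(\R^d)^k$. The centraliser is the semidirect product of $V$ with a compact group. So $r=\dim V\geq1$, and we may replace $Z$ by $V$ in the definitions of both invariants.

The group $\R^d$ acts freely and properly on $M$, with compact quotient $N$. Averaging a section over $K$ gives an equivariant identification $M=\R^d\times N$.

Trivialise $E$ along $\R^d$ by the action. The components of the connection in the directions of $\R^d$ are then commuting, parallel, skew-Hermitian endomorphisms. Their joint eigenbundles are permuted by $g$, and only those preserved by $g$ contribute to the traces. On such an eigenbundle, translations differ from parallel transport by a character. This multiplies $\log R^g$ and $\log T_g$ by the same scalar. So we may assume that $E$ is pulled back from $N$.

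The Fourier transform on $\R^d$ and Cartan's formula show that $\Pi=0$. Apply Proposition \ref{prop:descent} with $U=V^\perp$ and $a=0$. Since $\Str(k|_{\Lambda^\bullet U})=\det(1-k)|_U=\delta$, we find that
\[
2\log T_g=\begin{cases}L/|v|&\text{if $r=1$ and $v\ne0$,}\\0&\text{otherwise.}\end{cases}
\]

Write $X(x,p)=(b(p),\bar X(p))$, with $b\colon N\to\R^d$ and $\bar X$ a vector field on $N$. The proof of Lemma \ref{lem:tangent} does not use compactness. It shows that there are no $g$-periodic flow lines if $r\geq2$, and that they are $V$-orbits if $r=1$. In the latter case, the orbit of $(x,p)$ is a $(g,l)$-periodic flow line exactly when
\[
x\in V,\qquad p\in N^k,\qquad\bar X(p)=0,\qquad l\,b(p)=v .
\]
At a zero $p\in N^k$ of $\bar X$, the vector $b(p)$ lies in $V$ by invariance, and is non-zero because $X$ has no zeros. So there are no such flow lines if $v=0$. If $v\ne0$, each zero of $\bar X$ in $N^k$ gives exactly one, with exactly one value of $l$.

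Suppose that $r=1$ and $v\neq0$. The flow line over $p$ has measure $1/|b(p)|$ modulo $V$, and $\tr\rho=\tr(k|_{E_p})$. The map $P$ is block triangular, with diagonal blocks $k^{-1}|_U$ and $k^{-1}e^{lD_p\bar X}$. The manifold $N^k$ has even dimension, because $M^k=V\times N^k$ has odd dimension. By Lemma \ref{lem:sign}, $p$ is a nondegenerate zero of $\bar X|_{N^k}$, and $\sgn\det(1-P)$ is its index $\ind(p)$. Thus
\[
\log R^g(\sigma)=\frac1{|v|}\sum_p\ind(p)\,\tr(k|_{E_p})\,e^{-\sigma|v|/|b(p)|},
\]
and the sum is finite. By the Poincar\'e--Hopf and Lefschetz theorems, its value at $0$ is $L/|v|$.
\end{proof}

\subsection{Two Geodesic Flows}

\begin{proof}[Proof of Example \ref{ex:plane}]
Let $g$ be the rotation by $2\pi\alpha$, with $0<\alpha<1$. The geodesic flow preserves directions, so there are no $g$-periodic flow lines, and $R^g=1$. The bundle $E$ is acyclic on the circle, so $\Pi=0$ and $L=0$. By \eqref{eq:descent} with $r=0$ and the product metric, $T_g$ equals the equivariant torsion of the circle. As in the proof of Proposition \ref{prop:series},
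\[
2\log T_g=\sum_{n\in\Z}\frac{e^{\pi i(\alpha+n)}}{|\alpha+n|}=\frac1\alpha+O(1)\qquad(\alpha\to0).
\]
So $T_g^2\ne1$ for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:H3}]
A closed oriented hyperbolic $3$-manifold is parallelisable and has vanishing $L^2$-Betti numbers \cite{Lu2}. So the $L^2$-Betti numbers of its unit tangent bundle vanish too, and $\Pi=0$.

We have $Z=V\times\mathrm{SO}(2)$, where $V\cong\R$ consists of the translations along the axis of $g$ and is measured by length. The $g$-periodic flow lines are the two orientations of this axis, with periods $\pm l$. Each has measure $1$ modulo $V$, and $\det(1-P)>0$. So $\log R^g(\sigma)=2e^{-\sigma l}/l$.

Identify $\mathbb H^3$ with $\mathcal B=\R^2\rtimes V$, where $a_w=w\cdot\mathrm{id}$. Then $M=\mathcal B\times S^2$, and $g=vk$ with $v=l$ and $k$ the rotation by $\theta$. We have
\[
L=2,\qquad\varrho(v)=l,\qquad\delta=2e^{-l}(\cosh l-\cos\theta).
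\]
The supertrace in \eqref{eq:value} is $2e^{-l}-2\cos\theta$, which gives the stated value of $T_g$.
\end{proof}

\appendix
\section{Relation to the Classical Conjecture for Degenerate Flows}\label{app}

Geodesic flows with a continuous symmetry usually have degenerate closed orbits. Fried's formulation \cite{F87} allows for this. Let $\varphi$ be a flow without fixed points on a closed manifold, whose periods form a closed discrete set. The closed orbits of period $l$ in a given free homotopy class then form an isolated compact set $\mathcal K$, which has a Fuller index $\ind_F(\mathcal K)\in\mathbb Q$ \cite{Fu}. This index is additive and stable under small perturbations of the flow. For a nondegenerate orbit it is $\sgn\det(1-P)$ divided by the multiplicity. So the definition
\[
\log R^e(\sigma)=\sum_{l\ne0}e^{-\sigma|l|}\sum_{\mathcal K}\ind_F(\mathcal K)\tr\rho(\mathcal K)
\]
extends \eqref{eq:defruelle}.

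\begin{theorem}\label{thm:fuller}
Let $\varphi$ be such a flow on a closed oriented manifold $M$ of odd dimension, and suppose that it commutes with a circle action. Let $E$ be a unitary flat bundle whose holonomy around the loops $\exp(sY)m$, $0\le s\le1$, does not have the eigenvalue $1$. Then $\log R^e$ is regular, and $R^e(0)=T_e^2$.
\end{theorem}

\begin{proof}
The circle has no fixed points. On each eigenbundle of the holonomy, a scalar multiple of parallel transport lifts the action to $E$. The torsion is independent of the metric, so we may take the metric to be invariant.

The speeds $c$ of the tangent orbits of $X$ form a compact subset of $\R\setminus\{0\}$, and each $1/|c|$ is a period. So there are finitely many speeds. Let $\nu_c(s)$ be the index of the isolated zero set $\{X=cY\}$ in the orbifold $M^{h_s}/\T$, weighted by stabilisers and by $w_s$ as in \eqref{eq:PH}. The proof of Proposition \ref{prop:PH} shows that $\sum_c\nu_c(s)=\nu(s)$.

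By Field's equivariant Kupka--Smale theorem \cite{Fi}, $X$ is a limit of invariant fields all of whose relative equilibria and relative periodic orbits are normally hyperbolic. The former are closed orbits. The latter are countably many $2$-tori that carry linear flows. Adding $\varepsilon Y$ makes all these linear flows irrational, except for countably many $\varepsilon$. So $X$ is a limit of invariant $e$-nondegenerate fields.

Fix $l$, and compute its Fuller indices with such a field sufficiently close to $X$. By the proof of Proposition \ref{prop:ruelle}, the period $l$ contributes $\sum_c\nu_c(cl)/|cl|$. Hence
\[
\log R^e(\sigma)=\sum_c\sum_{s\ne0}\frac{\nu_c(s)}{|s|}\,e^{-\sigma|s/c|}.
\]
For each $s$, the sequence $k\mapsto\nu_c(s+k)$ is a linear combination of sequences $\omega^k$ with $|\omega|=1$ and $\omega\neq1$. By Lemma \ref{lem:series}, each inner series is regular. Its value at $0$ is unaffected by rescaling $\sigma$. So $\log R^e(0)=\Psi(0)=2\log T_e$, by Proposition \ref{prop:series}.
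\end{proof}

A closed real-analytic Riemannian manifold has a discrete length spectrum. So Theorem \ref{thm:fuller} applies to the geodesic flow of every such manifold with an isometric circle action, for all bundles that satisfy the holonomy condition. No assumption on the curvature is needed.

\end{document}
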